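# Beyond XCB: Less General Single Axioms for the Classical Equivalential Calculus, and the Undecidability of Recognizing Single Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula XCB = *EpEEEpqErqr* is known to be a single axiom for the classical equivalential calculus. We show that it remains one when *p* is replaced by any formula built from distinct new variables, and that no other instance in which each variable occurs exactly twice is a single axiom. We then show that no algorithm decides which formulas with each variable occurring exactly twice are single axioms, whether or not reverse detachment is allowed.

## 1. The Questions and their History

By a theorem of Leśniewski [Lesniewski1929], the *theses* of the classical equivalential calculus are the formulas in *E* in which every variable occurs an even number of times. A formula has the *2-property* if each of its variables occurs exactly twice. A *single axiom* is a thesis from which all theses follow by substitution and detachment (from *Eαβ* and *α*, infer *β*). Łukasiewicz [Lukasiewicz1939] found three single axioms of length eleven and proved that none is shorter. Ten more of that length were found by Meredith [Meredith1963], Kalman [Kalman1978], and Winker [Wos1983].

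Peterson [Peterson1977] set out to classify all 630 formulas of length eleven with the 2-property. Hodgson [Hodgson1996] took up the same task with reverse detachment (from *Eαβ* and *β*, infer *α*) as a further rule. The last of Peterson's cases was settled in 2002, when Wos, Ulrich, and Fitelson [Wos2002] proved that

$$\text{XCB} = EpEEEpqErqr$$

is a single axiom. Subsequent work by Ulrich [Ulrich2005] and Czakon [Czakon2024, Czakon2025] has supplied further axioms, chiefly ones from which every thesis can be obtained by condensed detachment alone.

Two questions remain. Is the full generality of XCB needed, or would a proper substitution instance serve as well? And can the classifications of Peterson and Hodgson be continued to all lengths by some algorithm?

Call a formula *linear* if no variable occurs in it more than once, and *compound* if it is not a variable. Our first theorem answers the first question for all instances with the 2-property.

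**Theorem 1.** *Let Φ = EαEEEαβEγβγ be a substitution instance of XCB.*

*(a) If α is linear, and β and γ are distinct variables not occurring in α, then Φ is a single axiom.*

*(b) If β or γ is compound, then Φ is not a single axiom, even with reverse detachment.*

*Hence an instance of XCB with the 2-property is a single axiom if and only if β and γ are variables.*

The theorem of [Wos2002] is the case α = *p*, and we use it in proving the others. The next case is *EEpsEEEEpsqErqr*. Continuing in this way gives single axioms of lengths 11, 15, 19, …, each a proper instance of the one before. The theorem does not cover the instances in which β and γ are variables but the 2-property fails.

The second question has a negative answer.

**Theorem 2.** *It is undecidable whether a formula with the 2-property is a single axiom. More strongly, no algorithm accepts every single axiom with the 2-property and rejects every formula with the 2-property from which EEpqEqp cannot be derived even with reverse detachment.*

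Results of this kind begin with Linial and Post [Linial1949], who treated finite axiom sets for the full classical calculus. The closest one we know is Bokov's [Bokov2015]. He shows that, for any fixed calculus, it is undecidable whether a given finite set of formulas yields all its theorems. There the given formulas need not themselves be theorems. When they are required to be, he proves undecidability for calculi containing *CpCqp*. That result does not apply here, since *EpEqp* is not a thesis. We know of no earlier result showing that completeness is undecidable for finite sets of equivalential theses. Theorem 2 shows this for a single thesis with the 2-property.

Our proof of Theorem 2 borrows three ideas. Word rewriting was simulated by axioms in [Yntema1964]. Letters are coded by formulas with no common instance in [Zolin2014] and [Bokov2015]. Packing several axioms into one formula that unpacks itself goes back to Tarski [Lukasiewicz1930].

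Section 2 proves Theorem 1 by means of three lemmas. Section 3 uses the same lemmas to prove Theorem 2.

## 2. The First Proof

From now on we write $xy$ for $Exy$, with parentheses as needed, and call it the *product* of its left factor $x$ and its right factor $y$. We put

$$\mathrm{XCB}(x,y,z)=x\,\bigl(((xy)(zy))\,z\bigr).$$

The result of applying a substitution $\sigma$ to $x$ is written $x\sigma$.

Let $D_0$ be the set of all formulas, and let $D_{k+1}$ be the set of products of two members of $D_k$. Then $D_{k+1}\subseteq D_k$, so each $D_k$ is closed under products. The set $D_1$ consists of the compound formulas.

Let $T$ be the set of formulas derivable by substitution and detachment from the thesis under study. Call $T$ *$k$-complete* if it contains $\theta\sigma$ for every thesis $\theta$ and every substitution $\sigma$ that sends all variables into $D_k$. The thesis under study is a single axiom exactly when $T$ is 0-complete.

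**Lemma 1.** *If $\mathrm{XCB}(x,y,z)\in T$ for all $x,y,z\in D_k$, then $T$ is $k$-complete.*

*Proof.* Consider the formulas $\theta$ such that $\theta\sigma\in T$ for every $\sigma$ with values in $D_k$. XCB is one of them. They are closed under detachment, and also under substitution, because $D_k$ is closed under products. By [Wos2002] they include every thesis. ∎

Suppose that $T$ is $k$-complete. For $x,y\in D_k$ write $x\sim y$ when $xy\in T$. The theses

$$pp,\qquad (pq)(qp),\qquad (pq)((qr)(pr)),\qquad (pq)\bigl((rs)((pr)(qs))\bigr)$$

show that $\sim$ is a congruence on $D_k$. The theses $(pq)(qp)$, $((pq)r)(p(qr))$, $(pp)(qq)$, and $(p(qq))p$ show that the quotient is an abelian group in which every element is its own inverse. We write this group additively, with $[x]$ for the class of $x$. Since both $p(p(qq))$ and $(p(qq))p$ are theses, we have, for $x,y\in D_k$,

$$[xy]=[x]+[y],\qquad\qquad [x]=0 \iff x\in T.$$

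**Lemma 2.** *Let $k\ge 1$ and let $T$ be $k$-complete. Fix $a\in D_k$, and for $y\in D_{k-1}$ put $\langle y\rangle=[a]+[ay]$. If*

$$[zy]=\langle z\rangle+\langle y\rangle\quad\text{for all } y,z\in D_{k-1},$$

*then $T$ is $(k-1)$-complete.*

*Proof.* For $y\in D_k$ we have $\langle y\rangle=[y]$. The hypothesis therefore says that $\langle zy\rangle=\langle z\rangle+\langle y\rangle$ throughout $D_{k-1}$. Let $\theta$ be a thesis and let $\sigma$ have values in $D_{k-1}$. Each variable occurs in $\theta$ an even number of times, so $\langle\theta\sigma\rangle=0$. As $\theta$ is compound, $\theta\sigma\in D_k$. Thus $[\theta\sigma]=0$, and $\theta\sigma\in T$. ∎

*Proof of Theorem 1(a).* Let $n$ be the height of $\alpha$, a variable having height 0. Because $\alpha$ is linear, every member of $D_n$ is an instance of it. So $T$ contains $\mathrm{XCB}(a,y,z)$ for all $a\in D_n$ and all formulas $y,z$. By Lemma 1, $T$ is $n$-complete.

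Suppose that $T$ is $k$-complete, where $1\le k\le n$. Fix $a\in D_n$ and define $\langle\cdot\rangle$ as in Lemma 2. For $y,z\in D_{k-1}$, the formulas $ay$, $zy$, $w=(ay)(zy)$, and $wz$ all belong to $D_k$. Since $a(wz)\in T$,

$$[a]=[wz]. \tag{1}$$

If $z\in D_k$, then (1) reads $[a]=[ay]+[zy]+[z]$. Hence

$$[zy]=[z]+\langle y\rangle\qquad (z\in D_k,\ y\in D_{k-1}). \tag{2}$$

Now let $y,z\in D_{k-1}$ be arbitrary. Applying (2) to the product $wz$ in (1) gives

$$[a]=[w]+\langle z\rangle=[ay]+[zy]+\langle z\rangle,$$

that is, $[zy]=\langle z\rangle+\langle y\rangle$. By Lemma 2, $T$ is $(k-1)$-complete. After $n$ such steps, $T$ is 0-complete. ∎

For the negative results we use a parity count. Fix two distinct variables $p$ and $q$, and let $V$ be any set of formulas that contains $q$. Call a formula *marked* if it is $py$ for some $y\in V$. Call a formula *even* if it contains an even number of occurrences of marked subformulas, the formula itself included.

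**Lemma 3.** *Let $\Phi$ be a thesis all of whose substitution instances are even. Then $(pq)(qp)$ cannot be derived from $\Phi$ by substitution, detachment, and reverse detachment.*

*Proof.* Call a formula *good* if it is a thesis and all its instances are even. Substitution preserves goodness.

Suppose that $xy$ is good and that one of $x,y$ is good. Then both $x$ and $y$ are theses. In particular $x$ is compound, so no instance $(xy)\sigma$ is itself marked. The number of marked occurrences in $(xy)\sigma$ is therefore the sum of the numbers in $x\sigma$ and $y\sigma$. Hence both $x$ and $y$ are good.

Thus every derivable formula is good. But $(pq)(qp)$ has exactly one marked occurrence, namely $pq$. ∎

In applying Lemma 3 we use the following observation. If $\Phi$ is a thesis, the marked occurrences that lie within the formulas substituted for its variables come in pairs. So to see whether $\Phi\sigma$ is even, it is enough to count the occurrences of compound subformulas $\psi$ of $\Phi$ for which $\psi\sigma$ is marked.

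*Proof of Theorem 1(b).* By that observation, only five products in $\mathrm{XCB}(x,y,z)$ need to be examined:

$$xy,\qquad zy,\qquad w=(xy)(zy),\qquad wz,\qquad x(wz).$$

If $\beta$ is compound, then $y$ is compound in every instance of $\Phi$. Take $V=\{q\}$, so that $pq$ is the only marked formula. Each of the five products has a compound factor, so none is marked.

If $\gamma$ is compound, then $z$ is compound in every instance of $\Phi$. Let $V$ be the least set that contains $q$ and contains $((py)(zy))z$ whenever $y\in V$ and $z$ is any formula. By unique readability, $((py)(zy))z\in V$ if and only if $y\in V$. Of the five products, only $xy$ and $x(wz)$ can have a variable as left factor. Both are marked if $x=p$ and $y\in V$, and otherwise neither is.

In either case Lemma 3 applies. Finally, $\Phi$ has the 2-property exactly when $\alpha,\beta,\gamma$ are linear and no two of them share a variable, so the last assertion of the theorem follows from (a) and (b). ∎

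## 3. The Second Proof

A *Thue system* consists of an alphabet $\{1,\dots,m\}$ and finitely many pairs $(s,t)$ of words, called its relations. Two words are *equivalent* if one can be turned into the other by repeatedly replacing a subword that is one member of a relation by the other member. Post [Post1947] and, independently, Markov proved that no algorithm decides, given a Thue system and two words $w_0,w_1$, whether the words are equivalent.

From such data we construct a formula $\Phi$ with the 2-property. We shall show that $\Phi$ is a single axiom if $w_0$ and $w_1$ are equivalent, and that otherwise $(pq)(qp)$ cannot be derived from it even with reverse detachment. Theorem 2 follows.

**The construction.** A *block* is a product of two distinct variables. Its instances are exactly the compound formulas. The letters $A,B,G,X,Y,Z$, with or without subscripts, denote blocks, and different blocks share no variable.

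For $0\le i\le m$ let

$$\Lambda_i=A\,\Bigl((Y_1Y_1)\bigl((Y_2Y_2)(\cdots((Y_iY_i)A)\cdots)\bigr)\Bigr),$$

so that $\Lambda_0=AA$. Each $\Lambda_i$ has the 2-property. In an instance $xy$ of $\Lambda_i$, the formula $x$ is reached from $y$ by passing $i$ times to the right factor. Each passage shortens the formula, so no formula is an instance of two different $\Lambda_i$.

Put $O=\Lambda_0\Lambda_0$. For a word $w=i_1\cdots i_k$ and a formula $x$, put

$$w*x=\Lambda_{i_1}(\Lambda_{i_2}(\cdots(\Lambda_{i_k}x)\cdots)),$$

which is $x$ itself when $w$ is empty. In these definitions and in the list below, every occurrence of a $\Lambda_i$ or of $O$ is written with fresh variables.

The *laws* are the following formulas, in which $u$ and $v$ are variables.

- **(L1)** $(u(cv))(uv)$, where $c=O(w_0*O)$.
- **(L2)** $(u(cv))(u(c'v))$, where $c=(i*X)Y$ and $c'=X(i*Y)$, for each letter $i$.
- **(L3)** $(u(cv))(u(c'v))$, where $c=X(s*Y)$ and $c'=X(t*Y)$, for each relation $(s,t)$.
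- **(L4)** $(u(cv))((Gu)(Gv))$, where $c=O(w_1*O)$.

Each law has the 2-property. Rename variables so that no two laws share one, list the laws as $L_1,\dots,L_h$, and let

$$M=L_1(L_2(\cdots(L_{h-1}L_h)\cdots)).$$

Let $M'$ be a copy of $M$ in fresh variables. Using fresh blocks, put

$$P=Z_1((MM')Z_1),\qquad N=Z_2((Z_3Z_3)Z_2),\qquad F=\mathrm{XCB}(A_1,A_2,A_3),$$

and finally

$$\Phi=P\,(B\,(N\,(BF))).$$

The formula $\Phi$ has the 2-property, and no two of $P,B,N,F$ share a variable. Let $T$ be the set of formulas derivable from $\Phi$ by substitution and detachment.

**Unpacking $\Phi$.** We first show that $T$ is 1-complete and contains every law, whether or not the two words are equivalent.

Write $M=M_1M_2$, where both factors are compound, and let $d=MM$. For every compound $x$, the formula $x(dx)$ is an instance of both $P$ and $N$. Define

$$J=M_1(dM_1),\qquad K=J(dJ),\qquad H=K(dK).$$

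Then $J=\mathrm{XCB}(M_1,M_2,M_1)$, so $J$ is an instance of $F$ as well as of $N$. Also $K$ is an instance of $P$, and $d$ is an instance of $B$. Therefore

$$H=K\,(d\,(J\,(dJ)))$$

is an instance of $\Phi$, and $H\in T$.

But $H=K(dK)$ is also an instance of each of $P$, $B$, and $N$. So $H(H(H(HF)))$ is an instance of $\Phi$, and four detachments give $F\in T$. By Lemma 1, $T$ is 1-complete.

Now let $L$ be a law. Replace its occurrence in $M$ by a new variable $r$, leaving $M'$ unchanged, and call the resulting version of the whole formula $\Phi_r$. The variables of $L$ occur nowhere else in $\Phi$, so the product $\Phi_r\,r$ is a thesis. Substitute $L$ for $r$, and compound formulas for all its other variables. By 1-completeness the result is in $T$. It is a product whose left factor is an instance of $\Phi$ and whose right factor is $L$. Detachment gives $L\in T$.

**Equivalent words.** Suppose that $w_0$ and $w_1$ are equivalent. We work in the group of classes $[x]$ of compound formulas.

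Fix one instance of each $\Lambda_i$ and one of $O$, and in this part of the proof use these fixed instances wherever $*$ or $O$ appears. For words $a,b$ let

$$c(a,b)=(\bar a*O)(b*O),$$

where $\bar a$ is $a$ reversed. Think of $c(a,b)$ as the word $ab$ with a cut between $a$ and $b$.

Let $x$ and $y$ be arbitrary formulas, possibly variables. The class $[x(c(a,b)\,y)]$ is unchanged when the cut is moved by one letter, by (L2). It is also unchanged when a relation is applied immediately to the right of the cut, by (L3). So it depends only on the equivalence class of the word $ab$.

Fix a compound formula $g$, and let $\varepsilon$ be the empty word. Using (L1) at the first step and (L4) at the third, we obtain

$$[xy]=[x(c(\varepsilon,w_0)\,y)]=[x(c(\varepsilon,w_1)\,y)]=[(gx)(gy)]=[gx]+[gy].$$

With $\langle x\rangle=[g]+[gx]$, this says that $[xy]=\langle x\rangle+\langle y\rangle$ for all formulas $x,y$. By Lemma 2 with $k=1$, $T$ is 0-complete. So $\Phi$ is a single axiom.

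**Inequivalent words.** Suppose that $w_0$ and $w_1$ are not equivalent. We choose a set $V$ for Lemma 3.

Assign to every formula $x$ a word $W(x)$ as follows. If $x=yz$, where $y$ is an instance of $\Lambda_i$ for some $i\ge1$, then $W(x)$ is the letter $i$ followed by $W(z)$. Otherwise $W(x)$ is empty. This is unambiguous because different $\Lambda_i$ have no common instance. For the same reason $W(O\sigma)$ is empty for every substitution $\sigma$. Moreover,

$$W((w*x)\sigma)=w\,W(x\sigma).$$

Let $C$ be the set of products $xy$ for which the word $\overline{W(x)}\,W(y)$ is equivalent to $w_0$. For every $\sigma$ we then have:

- in (L1), $c\sigma\in C$;
- in (L2) and (L3), $c\sigma\in C$ if and only if $c'\sigma\in C$;
- in (L4), $c\sigma\notin C$.

Let $V$ be the least set that contains $q$ and contains $ey$ whenever $e\in C$ and $y\in V$. By unique readability, for all formulas $x,e,y$,

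$$x(ey)\text{ is marked}\iff e\in C\text{ and }xy\text{ is marked}. \tag{3}$$

Now take any substitution $\sigma$. We count the occurrences of compound subformulas $\psi$ of $\Phi$ for which $\psi\sigma$ is marked. The left factor of such a $\psi$ must be a variable. The only subformulas of $\Phi$ with a variable as left factor are the blocks and the formulas $u(cv)$, $u(c'v)$, and $uv$ in the laws and their copies.

Every block occurs exactly twice, so the blocks contribute an even number. By (3) and the three facts listed above, each law of type (L1), (L2), or (L3) contributes either two further occurrences or none, and (L4) contributes none. The same holds for the copies in $M'$.

Every instance of $\Phi$ is therefore even. By Lemma 3, $(pq)(qp)$ cannot be derived from $\Phi$, even with reverse detachment. This completes the proof of Theorem 2. ∎

Two consequences bear on the methods used at length eleven. A thesis is a single axiom exactly when XCB is derivable from it. By [Kalman1983], this happens exactly when XCB is an instance of a formula obtainable from it by condensed detachment.

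First, no computable function of the length of a single axiom with the 2-property bounds the number of condensed detachments needed to reach such a formula. Given a bound, a finite search would decide the problem of Theorem 2.

Second, some formula with the 2-property fails to be a single axiom although no finite matrix shows this. That is, every finite matrix that respects detachment and validates the formula also validates XCB. Otherwise, searching for a derivation and for a matrix in parallel would decide the problem.

**References**

[Bokov2015] BOKOV, G. V., 'Undecidable problems for propositional calculi with implication', arXiv:1502.00978, 2015.

[Czakon2024] CZAKON, M., 'D-complete single axioms for the equivalential calculus with the rules D and R', *Bulletin of the Section of Logic* 53 (2024), 479-489.

[Czakon2025] CZAKON, M., 'Some results concerning axioms for equivalential calculus', *Bulletin of the Section of Logic* 54 (2025), 325-341.

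[Hodgson1996] HODGSON, K., 'Shortest single axioms for the equivalential calculus with CD and RCD', *Journal of Automated Reasoning* 20, 283-316.

[Kalman1978] KALMAN, J. A., 'A shortest single axiom for the classical equivalential calculus', *Notre Dame Journal of Formal Logic* 19 (1978), 141-144.

[Kalman1983] KALMAN, J. A., 'Condensed detachment as a rule of inference', *Studia Logica* 42 (1983), 443-451.

[Lesniewski1929] LEŚNIEWSKI, S., 'Grundzüge eines neuen Systems der Grundlagen der Mathematik', *Fundamenta Mathematicae* 14 (1929), 1-81.

[Linial1949] LINIAL, S., and E. L. POST, 'Recursive unsolvability of the deducibility, Tarski's completeness, and independence of axioms problems of propositional calculus', *Bulletin of the American Mathematical Society* 55 (1949), 50.

[Lukasiewicz1930] ŁUKASIEWICZ, J., and A. TARSKI, 'Untersuchungen über den Aussagenkalkül', *Comptes Rendus des Séances de la Société des Sciences et des Lettres de Varsovie*, Classe III, 23 (1930), 30-50.

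[Lukasiewicz1939] ŁUKASIEWICZ, J., 'Der Äquivalenzenkalkül', *Collectanea Logica* 1 (1939), 145-169.

[Meredith1963] MEREDITH, C. A., and A. N. PRIOR, 'Notes on the axiomatics of the propositional calculus', *Notre Dame Journal of Formal Logic* 4 (1963), 171-187.

[Peterson1977] PETERSON, J. G., *The Possible Shortest Single Axioms for EC-tautologies*, Report 105, Department of Mathematics, University of Auckland, 1977.

[Post1947] POST, E. L., 'Recursive unsolvability of a problem of Thue', *Journal of Symbolic Logic* 12 (1947), 1-11.

[Ulrich2005] ULRICH, D., 'D-complete axioms for the classical equivalential calculus', *Bulletin of the Section of Logic* 34 (2005), 135-142.

[Wos1983] WOS, L., S. WINKER, R. VEROFF, B. SMITH, and L. HENSCHEN, 'Questions concerning possible shortest single axioms for the equivalential calculus: An application of automated theorem proving to infinite domains', *Notre Dame Journal of Formal Logic* 24 (1983), 205-223.

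[Wos2002] WOS, L., D. ULRICH, and B. FITELSON, 'XCB, the last of the shortest single axioms for the classical equivalential calculus', arXiv:cs/0211015, 2002.

[Yntema1964] YNTEMA, M. K., 'A detailed argument for the Post-Linial theorems', *Notre Dame Journal of Formal Logic* 5 (1964), 37-50.

[Zolin2014] ZOLIN, E., 'Undecidability of the problem of recognizing axiomatizations of superintuitionistic propositional calculi', *Studia Logica* 102 (2014), 1021-1039.
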